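\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Affine Lavaurs maps and non-autonomous implosion]{Affine Lavaurs maps and the limits of non-autonomous parabolic implosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compositions of $n$ perturbations of a germ $f(w)=w+w^2+O(w^3)$, assuming only that the perturbations, and the partial sums of their constant terms, are $O(1/n)$. We show that the passage through the eggbeater is described in Fatou coordinates by an affine map $\zeta\mapsto\lambda_n\zeta+u_n$, and we compute $\lambda_n$ and $u_n$ from a linear recurrence, with an error bound. For parabolic points of any multiplicity, we prove that the limits along orbits which stay near the fixed point are finite compositions of such affine Lavaurs maps, and that every such composition occurs.

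This extends a theorem of Astorg and Bianchi. In particular, their phase formula, proved for bounded parameters, holds for parameters of size $o(\sqrt n)$ and fails at size $\sqrt n$, where random parameters give a Gaussian phase.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Autonomous and non-autonomous implosion}

When a parabolic fixed point is perturbed, orbits that used to converge to it may slip past it and reappear on the repelling side much later. For
\begin{equation}\label{eq:simple}
f(w)=w+w^2+aw^3+O(w^4),
\end{equation}
this passage is described by Lavaurs' theorem \cite{Lav89,Dou94,Shi00}. Let $\phi^\iota$ be the attracting Fatou coordinate and $\psi^o$ the inverse of the repelling one. If $\eps_n=\pi/n+\pi u/n^2+o(n^{-2})$, then the $n$-th iterate of $f+\eps_n^2$ tends to $\psi^o(\phi^\iota+u)$. The autonomous theory in higher multiplicity was developed by Oudkerk \cite{Oud99}.

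Perturbations that change at every step arise in the fibers of skew-products, and are at the heart of the construction of wandering domains in \cite{ABDPR16}. For a class of skew-products tangent to the identity, Astorg and Boc Thaler \cite{ABT22} found limits of the form $\psi^o(\lambda\phi^\iota+u)$ with real $\lambda>1$, together with a logarithmic drift of the phase. Boc Thaler \cite{BT26} extended this to certain maps of $\C^2$ that are not skew-products, which lie outside our one-dimensional setting. Vivas \cite{Viv20} and Huneycutt, Sandberg-Clark and Vivas \cite{HSV26} treated additive and multiplicative perturbations of the M\"obius map $w/(1-w)$ by means of three-term recurrences.

Our starting point is the theorem of Astorg and Bianchi \cite[Theorem 1.1]{AB26}, which applies to every germ \eqref{eq:simple}. It concerns the iteration
\begin{equation}\label{eq:AB}
w_{k+1}=f(w_k)+\eps_{k,n}^2,\qquad \eps_{k,n}=\frac\pi n+\frac{\pi\sigma_{k,n}}{n^2},
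\end{equation}
with uniformly bounded $\sigma_{k,n}$ (we absorb their term $O(n^{-2-\alpha})$ into $\sigma_{k,n}$). It states that $w_n=\psi^o(\phi^\iota(w_0)+u_n)+o(1)$, where
\begin{equation}\label{eq:ABphase}
u_n=\frac1n\sum_{k=0}^{n-1}\sigma_{k,n}\,G\Big(\frac{k+1}n\Big),\qquad G(t)=2\sin^2(\pi t).
\end{equation}
Here the fixed point is simple parabolic, the perturbation is additive, and it equals the constant $\pi^2/n^2$ up to $O(n^{-3})$. We remove these three restrictions.

\subsection{Admissible perturbations and main results}

Let $p\ge1$ and let
\begin{equation}\label{eq:f}
f(w)=w+w^{p+1}+O(w^{p+2})
\end{equation}
be holomorphic on an open set $\Omega\ni0$. The integer $n$ tends to infinity, possibly along a subsequence, and we put
\[
\delta:=n^{-1/p},\qquad K:=\lfloor n^{1/(2p+1)}\rfloor .
\]

\begin{defi}\label{d:adm}
A family of holomorphic maps $(f_{k,n})_{0\le k<n}$ is an \emph{admissible perturbation} of $f$ if, with $c_{k,n}:=f_{k,n}(0)$,
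\[
f_{k,n}(w)=f(w)+c_{k,n}+O\big(\delta(|w|+\delta)^p\big)
\qquad\text{and}\qquad
\sum_{j=0}^{k}c_{j,n}=O(\delta),
\]
uniformly in $k$ and on each relatively compact open subset of $\Omega$ (on which the maps need only be defined for large $n$).
\end{defi}

For $p=1$ this just says that $f_{k,n}-f$ and the partial sums of the $c_{k,n}$ are $O(1/n)$. No regularity in $k$ is required. We usually drop the index $n$, and we write $w_{k+1}=f_k(w_k)$ and $F_n:=f_{n-1}\circ\dots\circ f_0$.

Choose an attracting and a repelling petal of $f$. Let $\B$ and $\Dom$ be the domains of the corresponding maps $\phi^\iota$ and $\psi^o$, see Section \ref{ss:fatou}. We call
\[
L_{\lambda,u}:=\psi^o(\lambda\phi^\iota+u),\qquad \lambda\in\C^*,\ u\in\C,
\]
an \emph{affine Lavaurs map}. For $p=1$ these are the generalized Lavaurs maps of \cite{ABT22}, with the base variable frozen.

An estimate such as $w_n=L_{\lambda_n,u_n}(w_0)+o(1)$ will mean that the orbit is defined for large $n$, and that the estimate is uniform, as long as $w_0$ and $\lambda_n\phi^\iota(w_0)+u_n$ stay in fixed compact subsets of $\B$ and $\Dom$. If $f$ is entire and $\lambda_n,u_n$ are bounded, this is just local uniformity on $\B$. We denote by $r>0$ a small radius depending only on $f$, fixed in \eqref{eq:r}, and by $\Db_r$ the closed disc $\{|w|\le r\}$.

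Suppose first that $p=1$, so that $K=\lfloor n^{1/3}\rfloor$. Let $\rho_k$ be the square root of $f_k'(0)$ close to $1$, and let $d_k:=f_k''(0)/(2f_k'(0))$. Consider the linear recurrence
\begin{equation}\label{eq:rec}
(y_0,v_0)=(0,1),\qquad y_{k+1}=\rho_k^{-1}(y_k+d_kv_k),\qquad v_{k+1}=\rho_kv_k-c_ky_{k+1}.
\end{equation}
For $f_k=f+c_k$ this is the discrete Schr\"odinger equation $y_{k+1}-2y_k+y_{k-1}+c_{k-1}y_k=0$, with $v_k=y_{k+1}-y_k$. Set $\mu_n:=\min_{K\le k\le n-K}|y_k|$.

\begin{thm}\label{th:main}
Let $(f_{k,n})$ be an admissible perturbation of a germ \eqref{eq:simple}.
\begin{enumerate}
\item Assume that
\begin{equation}\label{eq:C}
y_n=O(\log n)\qquad\text{and}\qquad \mu_n/\log^2n\to\infty .
\end{equation}
Then
\[
w_n=L_{\lambda_n,u_n}(w_0)+O\Big(\frac{\log^2n}{\mu_n}\Big),
\]
where $\lambda_n:=v_n^{-2}$ is bounded away from $0$ and $\infty$, and
\begin{equation}\label{eq:phase}
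u_n:=\frac{y_n}{v_n}+(1-a)\Big((\lambda_n-1)\log K+\lambda_n\sum_{k=K}^{n-K-1}\frac{v_k^3}{y_k}\Big).
\end{equation}
\item Conversely, suppose that there are orbits, with $w_0$ in a compact subset of $\B$, such that $\max_{K\le k\le n-K}|w_k|=o(1/\log^2n)$, $|w_k|\le r$ for $k\ge n-K$, and $\liminf|w_n|>0$. Then \eqref{eq:C} holds and $(u_n)$ is bounded.
\end{enumerate}
\end{thm}

Condition \eqref{eq:C} says that $y_k$ returns close to $0$ at time $n$, and not much earlier. In Corollaries \ref{c:sharp}--\ref{c:mult} below we have $\mu_n\asymp n^{1/3}$.

The second theorem holds in every multiplicity and allows any number of passages through the eggbeater. It determines which limits can occur.

\begin{thm}\label{th:class}
Let $f$ be as in \eqref{eq:f}, with any $p\ge1$.
\begin{enumerate}
\item Let $(f_{k,n})$ be admissible. Suppose that it has orbits $(x_k)_{0\le k\le n}$ in $\Db_r$ with $x_0\to z\neq0$ and $\liminf|x_n|>0$. Then a subsequence of $(F_n)$ converges, uniformly near $z$, to a finite composition of affine Lavaurs maps of $f$.
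\item Conversely, every finite composition of affine Lavaurs maps of $f$, with arbitrary petals and parameters, is the locally uniform limit on its domain of $(F_n)$, for some $f_{k,n}=f+c_{k,n}$ with $c_{k,n}=O(n^{-1-1/p})$.
\end{enumerate}
\end{thm}

As in \cite{ABDPR16,ABT22,AB26}, we cut an orbit into an entering, a central and an exiting part. In those works the central part is handled by approximate Fatou coordinates, built from two almost invariant points or curves. For a general admissible family there is no evident choice of these. We linearize along a single reference orbit instead, and we control the nonlinear terms by an a priori bound on the time that any orbit spends at each distance from the origin. In Theorem \ref{th:main} the reference orbit comes from the M\"obius maps osculating the $f_k$, which we encode by a recurrence as in \cite{Viv20,HSV26}.

\subsection{Consequences}

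In the first four corollaries $f$ is as in \eqref{eq:simple}. We begin with the range of validity of \eqref{eq:ABphase}.

\begin{coro}\label{c:sharp}
Consider \eqref{eq:AB} with arbitrary $\sigma_{k,n}\in\C$, and set $\tau_k:=\sigma_{k,n}+\sigma_{k,n}^2/(2n)$. If $\max_{k\le n}|\sum_{j<k}\tau_j|=o(n^{3/2})$, then
\[
w_n=L_{1,u_n}(w_0)+o(1),\qquad u_n=\frac1n\sum_{k=0}^{n-1}\tau_k\,G\Big(\frac{k+1}n\Big).
\]
In particular, formula \eqref{eq:ABphase} is valid whenever $\frac1n\sum_k|\sigma_{k,n}|^2=o(n)$. It fails for $\sigma_{k,n}=(-1)^k\sqrt n$.
\end{coro}

\begin{coro}\label{c:random}
In \eqref{eq:AB}, let $\sigma_{k,n}=n^\gamma\xi_k$, where the $\xi_k$ are i.i.d.\ real random variables with mean $0$ and variance $\varsigma^2\in(0,\infty)$.
\begin{enumerate}
\item If $\gamma<1/2$, then $w_n=L_{1,0}(w_0)+o(1)$ almost surely.
\item If $\gamma=1/2$, then $w_n=L_{1,u_n}(w_0)+o(1)$ almost surely, where $u_n$ converges in law to a Gaussian variable with mean $\varsigma^2/2$ and variance $3\varsigma^2/2$.
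\end{enumerate}
\end{coro}

For $f(w)=w/(1-w)$ and bounded variables, the theorem on random perturbations in \cite{HSV26} states almost sure convergence to $L_{1,0}=\mathrm{id}$ for every $\gamma<1$, in our notation. By the second item, that statement cannot hold at $\gamma=1/2$.

Next, the constant $\pi^2$ can be replaced by a complex potential.

\begin{coro}\label{c:SL}
Let $V\in C^1([0,1],\C)$, and let $Y$ solve $Y''+VY=0$ with $Y(0)=0$, $Y'(0)=1$. Assume that $Y(1)=0$ and that $Y$ has no zero in $(0,1)$. Let
\[
f_{k,n}=f+\frac1{n^2}V\Big(\frac{k+1}n\Big)+e_{k,n},\qquad \max_{k\le n}\Big|\sum_{j<k}e_{j,n}\Big|=o(n^{-3/2}),
\]
with $e_{k,n}\in\C$. Then $w_n=L_{\lambda,u_n}(w_0)+o(1)$, where $\lambda=Y'(1)^{-2}$ and
\begin{gather*}
u_n=\lambda n^2\sum_{k=0}^{n-1}e_{k,n}\,Y\Big(\frac{k+1}n\Big)^2+(1-a)\big((\lambda-1)\log n+\Gamma\big),\\
\Gamma=\int_0^1\Big(\frac{\lambda Y'(t)^3}{Y(t)}-\frac\lambda t+\frac1{1-t}\Big)dt .
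\end{gather*}
\end{coro}

The following statement extends the theorem on multiplicative perturbations of \cite{HSV26} from $w/(1-w)$ to all germs \eqref{eq:simple}, and to all bounded parameters.

\begin{coro}\label{c:mult}
Let $f_{k,n}=e^{2\pi i\theta_{k,n}}f$, where $\theta_{k,n}=1/n+\sigma_{k,n}/n^2$ and the $\sigma_{k,n}$ are uniformly bounded. Then $w_n=L_{1,u_n}(w_0)+o(1)$, with
\[
u_n=i\pi(1-a)+\frac1n\sum_{k=0}^{n-1}\sigma_{k,n}\big(1-e^{2\pi ik/n}\big).
\]
\end{coro}

Finally, \eqref{eq:ABphase} has an analogue in every multiplicity. The weight is proportional to the inverse of the speed of an autonomous orbit.

\begin{coro}\label{c:high}
Let $f$ be as in \eqref{eq:f} and $c_n=O(n^{-1-1/p})$. Let $(x_k)_{0\le k\le n}$ be orbits of $f+c_n$ in $\Db_r$ such that $x_0$ and $x_n$ have nonzero limits and $\max_{K\le k\le n-K}|x_k|\to0$. Then there are a pair of petals and $u\in\C$ with the following property. If $f_{k,n}=f+c_n(1+\sigma_{k,n}/n)$ and $\frac1n\sum_k|\sigma_{k,n}|=O(1)$, then
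\[
w_n=L_{1,u_n}(w_0)+o(1),\qquad u_n=u+\frac1n\sum_{k=K}^{n-K-1}\sigma_{k,n}\,\frac{c_n}{x_{k+1}-x_k}.
\]
\end{coro}

\subsection{Structure of the paper}

Section \ref{s:prelim} collects the classical facts that we use and the first properties of admissible families. Section \ref{s:linear} contains the linearization along an orbit. Theorems \ref{th:main} and \ref{th:class} are proved in Sections \ref{s:main} and \ref{s:class}, and the corollaries in Section \ref{s:cor}.

\section{Preliminaries and notations}\label{s:prelim}

All estimates are meant for $n$ large. Implicit constants may depend on the families and on the compact sets under consideration, but not on $n$ or on the time indices. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$.

\subsection{Petals and Fatou coordinates}\label{ss:fatou}

Set $I(w):=-1/(pw^p)$, so that $I'(w)=w^{-p-1}$. We fix $r>0$ such that $\Db_{4r}\subset\Omega$ and
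\begin{equation}\label{eq:r}
|f'-1|\le\tfrac14,\qquad |I\circ f-I-1|\le\tfrac14\qquad\text{on }\Db_{4r}\setminus\{0\}.
\end{equation}
In particular $f$ is injective on $\Db_{4r}$.

For $R$ large, the $p$ components of $\{\re I>R\}$ are the \emph{attracting petals}, and those of $\{\re I<-R\}$ are the \emph{repelling petals}. They lie in $\Db_r$. We use the following classical fact, see \cite[\S10]{Mil06}. Each petal carries a univalent function $\phi$, its Fatou coordinate, such that $\phi(f(w))=\phi(w)+1$ whenever $w$ and $f(w)$ are in the petal, and
\begin{equation}\label{eq:dphi}
\phi'(w)\,w^{p+1}\to1\qquad\text{as }|\re I(w)|\to\infty .
\end{equation}
Increasing $R$, we have $|\phi'(w)w^{p+1}-1|\le1/2$ on the petal. By \eqref{eq:dphi} and Rouch\'e's theorem, for $\zeta$ bounded and $m\to+\infty$ the point $\phi^{-1}(\zeta\pm m)$ of the petal is well defined, and
\begin{equation}\label{eq:inv}
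I\big(\phi^{-1}(\zeta\pm m)\big)=\pm m\,(1+o(1)).
\end{equation}
The sign is $+$ for attracting petals and $-$ for repelling ones.

For an attracting petal $P^\iota$, the functional equation extends $\phi^\iota$ to the basin $\B=\bigcup_m f^{-m}(P^\iota)$. For a repelling petal $P^o$, we set $\psi^o(\zeta):=f^m((\phi^o)^{-1}(\zeta-m))$ for $m$ large, and we let $\Dom$ be the open set where this makes sense. If $f$ is entire, then $\Dom=\C$.

When $p=1$ we put $b:=1-a$ and normalize as in \cite{AB26}:
\begin{equation}\label{eq:asym}
\phi^\iota(w)=-\frac1w+b\log(-w)+O(w),\qquad \phi^o(w)=-\frac1w+b\log w+O(w),
\end{equation}
as $w\to0$ in the petal, in a sector around the real axis; see \cite{DS14} for the full asymptotic expansion. Here $\log$ is the principal branch. When $p\ge2$ we fix any normalization.

\subsection{Centering an admissible family}

Set $\omega(w):=|w|+\delta$. Cauchy's estimates on the disc of center $w$ and radius $\omega(w)/4$ show that an admissible family satisfies
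\begin{equation}\label{eq:cauchy}
f_k'(w)=1+(p+1)w^p+O(\delta\omega^{p-1}+\omega^{p+1}),\qquad f_k''(w)=O(\omega^{p-1})\qquad\text{on }\Db_{3r}.
\end{equation}
We define the \emph{centered family} by
\[
s_k:=\sum_{j<k}c_j=O(\delta),\qquad \tilde f_k(w):=f_k(w+s_k)-s_{k+1}.
\]
If $(x_k)$ is an orbit of $(f_k)$, then $\tilde x_k:=x_k-s_k$ is an orbit of $(\tilde f_k)$, and $\omega(\tilde x_k)\asymp\omega(x_k)$. Since $f'(w)-1=O(w^p)$, we have $f(w+s_k)-s_k-f(w)=O(\delta\omega^p)$. Hence
\begin{equation}\label{eq:centered}
\tilde f_k(w)=f(w)+O\big(\delta\,\omega(w)^p\big)
\end{equation}
on compact subsets of $\Omega$. In particular $(\tilde f_k)$ is admissible.

For $\delta\le|w|\le2r$, the error in \eqref{eq:centered} changes $I(f(w))$ by $O(\delta/|w|)=O((|I(w)|/n)^{1/p})$. By \eqref{eq:r}, there is therefore $\kappa>0$ such that
\begin{equation}\label{eq:step}
|I(\tilde f_k(w))-I(w)-1|\le\tfrac12\qquad\text{if }|w|\le2r\text{ and }|I(w)|\le2\kappa n .
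\end{equation}

\section{Linear coordinates along an orbit}\label{s:linear}

In this section $p$ is arbitrary and $0\le j\le l\le n$. Given an orbit $(x_k)_{j\le k\le l}$, we write $\omega_k:=\omega(x_k)$ and $\omega_*:=\max_k\omega_k$.

\subsection{A priori bounds}

\begin{lem}\label{l:time}
Let $(x_k)_{j\le k\le l}$ be an orbit in $\Db_r$ of an admissible family. Then the $i$-th largest of the numbers $\omega_k$ is $O(i^{-1/p})$. Consequently,
\[
\sum_k\big(\delta\omega_k^{p-1}+\omega_k^{p+1}\big)=O(1),\qquad \sum_k\omega_k^p=O(\log n),\qquad \sum_k\omega_k^{2p}=O(\omega_*^p).
\]
\end{lem}

\begin{proof}
Set $Z_k:=I(\tilde x_k)\in\C\cup\{\infty\}$. We claim that, for every $T>0$, the number of indices with $|Z_k|\le T$ is $O(T)$. This is trivial if $T>\kappa n$. It is also trivial if $T<1/(p(2r)^p)$, since there is then no such index. Let $T$ lie between these two values.

Call \emph{excursion} a maximal interval of indices on which $|Z_k|\le2\kappa n$. By \eqref{eq:step}, each step from an index of an excursion has length at most $3/2$ and increases $\re Z_k$ by at least $1/2$. So an excursion contains at most $4T+1$ indices with $|Z_k|\le T$. If it contains one, and does not contain $l$, then it has at least $2\kappa n/3$ elements. Hence only $O(1)$ excursions contribute, and the claim follows.

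By the claim, the $i$-th largest of the $|\tilde x_k|$ is $O(i^{-1/p})$. The same holds for $\omega_k$, because $i\le n+1$. The three sums are then bounded by constant multiples of
\[
\sum_{i\le n+1}\big(\delta i^{-1+1/p}+i^{-1-1/p}\big),\qquad\sum_{i\le n+1}i^{-1},\qquad\sum_{i\ge1}\min(\omega_*^{2p},i^{-2}),
\]
which gives the stated estimates.
\end{proof}

\begin{lem}\label{l:deriv}
Under the same assumptions, $\big|\prod_{k=j}^{l-1}f_k'(x_k)\big|\asymp(\omega_l/\omega_j)^{p+1}$.
\end{lem}

\begin{proof}
Centering preserves the derivatives and changes each $\omega_k$ by a bounded factor. So we may work with the centered family and orbit, and we omit the tildes. Put $\eta_k:=\delta\omega_k^{p-1}+\omega_k^{p+1}$. By \eqref{eq:centered},
\[
|x_{k+1}|=|x_k|\,|1+x_k^p|+O(\omega_k\eta_k)=|x_k|+\omega_k\re (x_k^p)+O(\omega_k\eta_k).
\]
By \eqref{eq:r} and \eqref{eq:centered}, both $\omega_{k+1}/\omega_k$ and $|f_k'(x_k)|$ lie in $[1/2,2]$. Taking logarithms here and in \eqref{eq:cauchy}, we get
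\[
\log\frac{\omega_{k+1}}{\omega_k}=\re (x_k^p)+O(\eta_k),\qquad \log|f_k'(x_k)|=(p+1)\re (x_k^p)+O(\eta_k).
\]
We sum over $k$ and use that $\sum\eta_k=O(1)$ by Lemma \ref{l:time}.
\end{proof}

\subsection{The coordinate $h$}

We now measure the distance to a reference orbit in units of the derivative along it. In this coordinate the dynamics is a translation, up to a summable error.

\begin{prop}\label{p:linear}
Let $(f_k)$ and $(g_k)$ be admissible perturbations of two possibly different germs \eqref{eq:f}, with the same $p$. Let $(x_k)_{j\le k\le l}$ be an orbit of $(g_k)$, and let $D_{k+1}=g_k'(x_k)D_k$ with $|D_j|\asymp\omega_j^{p+1}$. Set $e_k:=f_k(x_k)-g_k(x_k)$. Let $h\in\C$ and $H\ge1$, possibly depending on $n$, and assume that
\[
f_k'(x_k)-g_k'(x_k)=O(\omega_k^{2p}),\qquad |h|+\sum_{k=j}^{l-1}\frac{|e_k|}{\omega_k^{p+1}}=O(H),\qquad H^2\omega_*^p\to0 .
\]
Then $|D_k|\asymp\omega_k^{p+1}$. The orbit of $w_j=x_j+D_jh$ under $(f_k)$ is defined up to time $l$, and $w_k=x_k+D_kh_k$ with $h_k=O(H)$ and
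\[
h_k=h+\sum_{i=j}^{k-1}\frac{e_i}{D_{i+1}}+O(H^2\omega_*^p).
\]
\end{prop}

\begin{proof}
Since $\omega_*\to0$, Lemmas \ref{l:time} and \ref{l:deriv} apply to $(x_k)$, and $|D_{k+1}|\asymp|D_k|\asymp\omega_k^{p+1}$. Hence $\ell_k:=h+\sum_{i=j}^{k-1}e_i/D_{i+1}$ satisfies $|\ell_k|\le AH$ for some constant $A$.

Suppose that $|h_i|\le(A+1)H$ for $j\le i\le k$, where $k<l$. For these $i$ we have $w_i-x_i=O(H\omega_i^{p+1})=o(\omega_i)$. Taylor's formula and \eqref{eq:cauchy} give
\[
w_{i+1}-x_{i+1}=e_i+f_i'(x_i)D_ih_i+O\big(\omega_i^{p-1}|D_ih_i|^2\big).
\]
Dividing by $D_{i+1}$, we obtain $h_{i+1}=h_i+e_i/D_{i+1}+O(H^2\omega_i^{2p})$. By Lemma \ref{l:time}, it follows that $|h_{k+1}-\ell_{k+1}|\le CH^2\omega_*^p$, with $C$ independent of $k$ and $n$. This is less than $1$ for large $n$. So $|h_{k+1}|\le(A+1)H$, and we conclude by induction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:main}

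\subsection{Entering and exiting the eggbeater}

The first and last $K$ steps hardly feel the perturbation. We prove this for every $p$ and every starting time, for use in Section \ref{s:class}.

\begin{lem}\label{l:ends}
Let $(f_k)$ be admissible, let $0\le t\le n-K$, and consider an orbit starting from $w_t$ at time $t$.
\begin{enumerate}
\item If $w_t$ stays in a compact subset of $\B$, then $w_{t+K}\in P^\iota$ and $\phi^\iota(w_{t+K})=\phi^\iota(w_t)+K+O(1/K)$.
\item If $w_t=\psi^o(\zeta-K)$ with $\zeta$ in a compact subset of $\Dom$, then $w_{t+K}=\psi^o(\zeta)+O(1/K)$.
\item If $w_t,\dots,w_{t+K}\in\Db_r$ and $|w_{t+K}|$ is bounded below, then $w_t$ lies in a repelling petal, and $\phi^o(w_t)+K$ stays in a compact subset of the corresponding domain $\Dom$.
\end{enumerate}
\end{lem}

\begin{proof}
The choice of $K$ gives $\delta K^{1/p}\le K^{-2}$. Let $w$ be a point of a petal with $|\re I(w)|\ge R+2$ and $I(w)=O(K)$. Then $1/w=O(K^{1/p})$, and $\phi'=O(|w|^{-p-1})$ near $w$ and $f(w)$. By \eqref{eq:centered},
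\begin{equation}\label{eq:onestep}
\phi(\tilde f_k(w))=\phi(w)+1+O(K^{-2}),\qquad \phi(w\pm s_k)=\phi(w)+O(1/K).
\end{equation}
The second estimate lets us pass from an orbit to the centered orbit and back.

(1) Fix $N$ such that $f^N$ maps the compact set into $P^\iota\cap\{\re I>R+3\}$. Then $\tilde w_{t+N}=f^N(w_t)+O(\delta)$. By \eqref{eq:step}, from that time up to $t+K$ the real part of $I(\tilde w_k)$ increases and $I(\tilde w_k)=O(K)$. We conclude by summing \eqref{eq:onestep}.

(2) By \eqref{eq:inv}, we can fix $N$ such that $\re I((\phi^o)^{-1}(\zeta'-m))\le-R-2$ for all $m\ge N$ and all $\zeta'$ within distance $1$ of the compact set. By induction, \eqref{eq:onestep} gives $\phi^o(\tilde w_{t+K-m})=\zeta-m+O(1/K)$ for $m=K,K-1,\dots,N$. The last $N$ steps take place in a compact subset of $\Omega$, where $\tilde f_k=f+O(\delta)$.

(3) Put $Z_m:=I(\tilde w_{t+K-m})$, so that $|Z_0|\le C$. We claim that
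\[
|Z_m|\le C+3m/2,\qquad \re Z_m\le C-m/2\qquad(0\le m\le K).
\]
Indeed, suppose that this holds for some $m<K$. Since $|\tilde f_k(w)|\le2\omega(w)$ on $\Db_{2r}$, we have $Z_{m+1}=O(K)$. So \eqref{eq:step} applies and gives the claim for $m+1$.

Hence, for a fixed large $N$ and all $N\le m\le K$, the points $\tilde w_{t+K-m}$ lie in repelling petals, with $\re Z_m\le-R-2$. They lie in the same petal, because the ratio of two consecutive ones is close to $1$. By \eqref{eq:onestep},
\[
\phi^o(w_t)+K=\phi^o(\tilde w_{t+K-N})+N+O(1/K),
\]
which is bounded. If $\zeta$ is a limit value of this quantity, then $\psi^o(\zeta-N)$ is a limit value of $\tilde w_{t+K-N}$. Its first $N$ iterates under $f$ therefore lie in $\Db_r$, and so $\zeta\in\Dom$.
\end{proof}

\subsection{The M\"obius model}

In the rest of this section $p=1$. By Cauchy's estimates, $\rho_k=1+O(1/n)$ and $d_k=1+O(1/n)$. The M\"obius maps
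\[
M_k(w):=c_k+\frac{\rho_k^2\,w}{1-d_kw}
\]
thus form an admissible perturbation of $w/(1-w)$. The difference $f_k-M_k$ vanishes to order $3$ at $0$, and it equals $f(w)-w/(1-w)+O(1/n)$ on a fixed disc. Hence, near $0$,
\begin{equation}\label{eq:osc}
f_k(w)-M_k(w)=-bw^3+O(\omega^4),\qquad f_k'(w)-M_k'(w)=O(\omega^2).
\end{equation}
The recurrence \eqref{eq:rec} is a lift of $M_k$ with determinant $1$. More precisely, the points $x_k:=-v_k/y_k$ of the Riemann sphere satisfy
\begin{equation}\label{eq:lift}
x_{k+1}=M_k(x_k),\qquad\text{and}\qquad M_k'(x_k)=y_k^2/y_{k+1}^2\quad\text{if }y_ky_{k+1}\ne0 .
\end{equation}

\begin{lem}\label{l:rec}
We have $|y_k|/n+|v_k|\asymp1$ for $0\le k\le n$. In particular, $\omega(x_k)\asymp1/|y_k|$. If $y_j=O(K)$ and $|k-j|\le K$, then
\[
v_k=v_j+O(K^{-2}),\qquad y_k=y_j+(k-j)v_j+O(1/K).
\]
\end{lem}

\begin{proof}
Set $\tilde v_k:=v_k+s_ky_k$. This is a discrete form of the quasi-derivative used for singular potentials \cite{SS99}. From \eqref{eq:rec} we get $\tilde v_{k+1}=\rho_k\tilde v_k+s_k(y_{k+1}-\rho_ky_k)$, and
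\[
y_{k+1}-y_k=\tilde v_k+O\Big(\frac{|y_k|+|\tilde v_k|}n\Big),\qquad
\tilde v_{k+1}-\tilde v_k=O\Big(\frac{|y_k|}{n^2}+\frac{|\tilde v_k|}n\Big).
\]
So $|y_k|/n+|\tilde v_k|$, which is comparable to $|y_k|/n+|v_k|$, is multiplied by $1+O(1/n)$ at each step. This proves the first assertion.

In particular the increments of $y_k$ are bounded, so $y_k=O(K)$ for $|k-j|\le K$. In this range $\tilde v_k-v_k$, $\tilde v_k-\tilde v_j$ and $y_{k+1}-y_k-v_j$ are all $O(K/n)=O(K^{-2})$. The last assertion follows.
\end{proof}

\subsection{Passing through the eggbeater}

\begin{prop}\label{p:pass}
Assume \eqref{eq:C} and put $E:=\log^2n/\mu_n$. Then $|\lambda_n|\asymp1$. Moreover, for $w_0$ in a compact subset of $\B$, we have $w_{n-K}\in P^o$ and
\[
\phi^o(w_{n-K})+K=\lambda_n\phi^\iota(w_0)+u_n+O(E).
\]
\end{prop}

\begin{proof}
Lemma \ref{l:rec} gives $|v_n|\asymp1$. Applied with $j=0$ and $j=n$, it also gives
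\begin{align}
v_K&=1+O(K^{-2}), & y_K/v_K&=K+O(1/K),\label{eq:in}\\
v_{n-K}&=v_n+O(K^{-2}), & y_{n-K}/v_{n-K}&=y_n/v_n-K+O(1/K).\label{eq:out}
\end{align}
In particular $\mu_n=O(K)$, so that $\log^2n/K=O(E)$. For $k\in\{K,n-K\}$, write
\[
w=x_k+\frac h{y_k^2},\qquad -\frac1w=\frac{y_k}{v_k}+\xi .
\]
Then $h=v_k^2\xi/(1+\xi v_k/y_k)$. Hence
\begin{equation}\label{eq:conv}
h=v_k^2\,\xi+O(E)\qquad\text{as soon as one of $h,\xi$ is }O(\log n).
\end{equation}

\smallskip\noindent\textbf{Step 1. The initial value of $h$.}
By Lemma \ref{l:ends}(1), \eqref{eq:inv} and \eqref{eq:asym},
\begin{equation}\label{eq:wK}
-1/w_K=K+\phi^\iota(w_0)+b\log K+O(\log n/K).
\end{equation}
By \eqref{eq:in} and \eqref{eq:conv}, we have $w_K=x_K+h_K/y_K^2$ with $h_K=\phi^\iota(w_0)+b\log K+O(E)$.

\smallskip\noindent\textbf{Step 2. The central part.}
We apply Proposition \ref{p:linear} on $[K,n-K]$, with $g_k=M_k$, $D_k=y_k^{-2}$ and $H=\log n$. The conditions on $D_k$ follow from \eqref{eq:lift} and Lemma \ref{l:rec}, which also gives $H^2\omega_*\asymp E\to0$. The condition on the derivatives is part of \eqref{eq:osc}. Finally, $\sum|e_k|\omega_k^{-2}=O(\sum\omega_k)=O(\log n)$ by \eqref{eq:osc} and Lemma \ref{l:time}.

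Since $y_{k+1}/y_k=\rho_k^{-1}(1-d_kx_k)=1+O(\omega_k)$, we have
\[
\frac{e_k}{D_{k+1}}=-b\,x_k^3y_k^2+O(\omega_k^2)=b\,\frac{v_k^3}{y_k}+O(\omega_k^2).
\]
Moreover $\sum\omega_k^2=O(\omega_*)=O(E)$. Therefore $h_{n-K}=O(\log n)$ and
\[
h_{n-K}=\phi^\iota(w_0)+b\log K+b\sum_{k=K}^{n-K-1}\frac{v_k^3}{y_k}+O(E).
\]

\smallskip\noindent\textbf{Step 3. Back to Fatou coordinates.}
By \eqref{eq:out} and \eqref{eq:conv},
\[
-1/w_{n-K}=-K+y_n/v_n+\lambda_nh_{n-K}+O(E)=-K+O(\log n).
\]
Thus $w_{n-K}\in P^o$ and $\log w_{n-K}=-\log K+O(E)$. By \eqref{eq:asym},
\[
\phi^o(w_{n-K})+K=y_n/v_n+\lambda_nh_{n-K}-b\log K+O(E).
\]
Inserting the value of $h_{n-K}$ gives the assertion.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:main}}

Part (1) follows from Proposition \ref{p:pass} and Lemma \ref{l:ends}(2).

For part (2), note that \eqref{eq:in} and \eqref{eq:wK} were obtained without using \eqref{eq:C}. They give $x_K=w_K+O(|w_K|^2\log n)$. We apply Proposition \ref{p:linear} with the roles of $f_k$ and $M_k$ exchanged: the reference orbit is $(w_k)_{K\le k\le n-K}$, with $D_K=w_K^2$ and $H=\log n$. The hypotheses hold by \eqref{eq:osc}, Lemma \ref{l:time} and the assumption on $\max|w_k|$. We find that $x_k$ is finite and
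\[
x_k=w_k+O\big(\omega(w_k)^2\log n\big),\qquad K\le k\le n-K .
\]
Hence $1/|y_k|\asymp\omega(x_k)\asymp\omega(w_k)=o(1/\log^2n)$. This is the second condition in \eqref{eq:C}.

By Lemma \ref{l:ends}(3), $\phi^o(w_{n-K})+K$ is bounded. So $-1/w_{n-K}=-K+O(\log n)$, and the same estimate holds for $-1/x_{n-K}=y_{n-K}/v_{n-K}$. Lemma \ref{l:rec} with $j=n-K$ now gives
\[
y_n=y_{n-K}+Kv_{n-K}+O(1/K)=O(\log n).
\]
Thus \eqref{eq:C} holds, and Proposition \ref{p:pass} shows that $u_n$ is bounded. \qed

\section{Proof of Theorem \ref{th:class}}\label{s:class}

Here $p$ is arbitrary again. We first show that one orbit crossing the eggbeater determines the passage of all the others. The terms $e_k$ below are needed only for Corollary \ref{c:high}.

\begin{prop}\label{p:cross}
Let $(g_k)$ be an admissible perturbation of $f$, and let $K\le j<l\le n-K$. Let $(x_k)_{j\le k\le l}$ be an orbit of $(g_k)$ with $\max|x_k|\to0$, $x_j\in P^\iota$, $x_l\in P^o$, and
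\[
\phi^\iota(x_j)-K\to\zeta\in\C,\qquad \phi^o(x_l)+K\to\zeta'\in\C .
\]
Set $D_j:=x_j^{p+1}$, $D_{k+1}:=g_k'(x_k)D_k$ and $\lambda_n:=D_l/x_l^{p+1}$. Let $f_k=g_k+e_k$, where $e_k\in\C$ and $\sum_{k<n}|e_k|=O(\delta^{p+1})$. Then $|\lambda_n|\asymp1$, and the orbits of $(f_k)$ satisfy
\[
w_{l+K}=L_{\lambda_n,u_n}(w_{j-K})+o(1),\qquad u_n:=\zeta'-\lambda_n\zeta+\lambda_n\sum_{k=j}^{l-1}\frac{e_k}{D_{k+1}} .
\]
\end{prop}

\begin{proof}
By \eqref{eq:inv}, both $|x_j|$ and $|x_l|$ are comparable to $K^{-1/p}$, which is much larger than $\delta$. So $|D_j|\asymp\omega_j^{p+1}$, and $|\lambda_n|\asymp1$ by Lemma \ref{l:deriv}.

Let $w_{j-K}$ lie in a compact subset of $\B$. Lemma \ref{l:ends}(1), \eqref{eq:dphi} and \eqref{eq:inv} give $w_j=x_j+D_jh$ with $h=\phi^\iota(w_{j-K})-\zeta+o(1)$. Since $\omega_k\ge\delta$, Proposition \ref{p:linear} applies with $H=1$. It gives
\[
w_l=x_l+x_l^{p+1}\lambda_nh_l,\qquad h_l=h+\sum_{k=j}^{l-1}\frac{e_k}{D_{k+1}}+o(1)=O(1).
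\]
By \eqref{eq:dphi}, we have $\phi^o(w_l)+K=\zeta'+\lambda_nh_l+o(1)$. We conclude with Lemma \ref{l:ends}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}(1)]
Call \emph{system of visits} a subsequence of integers $n$ together with times $0=t_0<\dots<t_m=n$, with $m$ fixed, such that $t_{i+1}-t_i\to\infty$ and $x_{t_i}\to z_i\ne0$. By assumption there is one with $m=1$.

For any such system, \eqref{eq:step} gives by induction, for $0\le q\le\min(\kappa n,n-t_i)$,
\[
|I(\tilde x_{t_i+q})|\le C+3q/2\le2\kappa n,\qquad \re I(\tilde x_{t_i+q})\ge q/2-C .
\]
Since $I(\tilde x_{t_{i+1}})$ is bounded, we must have $t_{i+1}-t_i>\kappa n$ for large $n$. Hence $m\le1/\kappa$, and we can choose a system with $m$ maximal. Then, for each $i<m$,
\[
\max\{|x_k|:\ t_i+K\le k\le t_{i+1}-K\}\to0,
\]
since otherwise we could add a visit along a further subsequence.

Fix $i<m$. The $f$-orbit of $z_i$ stays in $\Db_r$. By \eqref{eq:r}, $\re I$ tends to $+\infty$ along it, so $z_i$ belongs to the basin of an attracting petal. Lemma \ref{l:ends}(1) gives $\phi^\iota(x_{t_i+K})-K\to\phi^\iota(z_i)$. By Lemma \ref{l:ends}(3), after an extraction, $x_{t_{i+1}-K}$ lies in a fixed repelling petal and $\phi^o(x_{t_{i+1}-K})+K\to\zeta'\in\Dom$. By Lemma \ref{l:ends}(2), $\psi^o(\zeta')=z_{i+1}$.

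We apply Proposition \ref{p:cross} with $e_k=0$, and extract again so that $\lambda_n\to\lambda\in\C^*$. Then $f_{t_{i+1}-1}\circ\dots\circ f_{t_i}$ converges, uniformly near $z_i$, to
\[
\psi^o\big(\lambda(\phi^\iota-\phi^\iota(z_i))+\zeta'\big).
\]
This is an affine Lavaurs map which sends $z_i$ to $z_{i+1}$. Composing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}(2)]
A composition of $m$ maps is obtained by concatenating $m$ blocks of length $n/m+O(1)$. So it suffices to realize a single map $L_{\lambda,u}$, between given petals. We choose the orbit first and the perturbation afterwards.

Let $q:=\lfloor n/3\rfloor$ and set
\[
x_k:=(\phi^\iota|_{P^\iota})^{-1}(k)\quad(K\le k\le q),\qquad x_k:=(\phi^o)^{-1}(u+k-n)\quad(2q\le k\le n-K).
\]
By \eqref{eq:inv}, $x_q/\delta$ and $x_{2q}/\delta$ have nonzero limits $\alpha$ and $\beta$. Given $\theta\in\C$, set
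\[
x_k:=(1-s)x_q+s\,x_{2q}+\delta\theta\,s(1-s),\qquad s=k/q-1,\quad q\le k\le2q .
\]
Define $c_k:=x_{k+1}-f(x_k)$ for $q\le k<2q$, and $c_k:=0$ otherwise. Then $c_k=O(\delta/n)=O(n^{-1-1/p})$, so $(f+c_k)$ is admissible. The sequence $(x_k)$ is an orbit of this family, and it satisfies the hypotheses of Proposition \ref{p:cross} with $\zeta=0$ and $\zeta'=u$.

It remains to compute $\lambda_n$. On the first and last thirds of the orbit we have $f'(x_k)=\phi'(x_k)/\phi'(x_{k+1})$. Using \eqref{eq:dphi}, we get
\[
\lambda_n=(1+o(1))\Big(\frac{x_q}{x_{2q}}\Big)^{p+1}\prod_{k=q}^{2q-1}f'(x_k)\longrightarrow\Big(\frac\alpha\beta\Big)^{p+1}e^{Q(\theta)},
\]
where
\[
Q(\theta)=\frac{p+1}3\int_0^1\big((1-s)\alpha+s\beta+\theta s(1-s)\big)^p\,ds .
\]
Since $Q$ is a polynomial of degree $p\ge1$, we can choose $\theta$ so that the limit is $\lambda$. Then $F_n\to L_{\lambda,u}$.
\end{proof}

\section{Proof of Corollaries \ref{c:sharp}--\ref{c:high}}\label{s:cor}

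We write $t_k:=k/n$ and $m_k:=\min(k,n-k)$. We start with Corollary \ref{c:SL}, which implies Corollaries \ref{c:sharp} and \ref{c:random}.

\begin{proof}[Proof of Corollary \ref{c:SL}]
The family is admissible, with $\rho_k=d_k=1$. Set
\[
\hat s_k:=\sum_{j<k}e_j,\qquad \eta:=n\max_k|\hat s_k|+\frac1n=o(n^{-1/2}),\qquad \bar y_k:=nY(t_k),\qquad U_n:=\sum_{k=1}^{n}e_{k-1}\bar y_k^2 .
\]
By our convention on uniformity, we may assume that the sequence $u_n$ of the statement is bounded. Then $U_n=O(\log n)$.

\smallskip\noindent\textbf{Step 1. A first approximation.}
Put $\hat v_k:=v_k+\hat s_ky_k$. Then
\[
y_{k+1}=y_k+\hat v_k-\hat s_ky_k,\qquad \hat v_{k+1}=\hat v_k+\hat s_kv_k-V(t_{k+1})\,y_{k+1}/n^2 .
\]
By Lemma \ref{l:rec}, $y_k/n$ and $v_k$ are bounded. So $(y_k/n,\hat v_k)$ satisfies the Euler scheme of step $1/n$ for $(Y,Y')$, up to an error $O(\eta/n)$ at each step. The discrete Gronwall inequality gives $\hat v_k=Y'(t_k)+O(\eta)$. Therefore
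\begin{equation}\label{eq:euler}
v_k=Y'(t_k)+O(\eta),\qquad (y_{k+1}-\bar y_{k+1})-(y_k-\bar y_k)=O(\eta).
\end{equation}
In particular $\lambda_n=\lambda+O(\eta)$. Here $Y'(1)\ne0$ because $Y(1)=0$ and $Y\not\equiv0$.

\smallskip\noindent\textbf{Step 2. The value of $y_n$.}
Since $Y$ is of class $C^3$, we have $\bar y_{k+1}-2\bar y_k+\bar y_{k-1}+V(t_k)\bar y_k/n^2=o(n^{-2})$, uniformly in $k$. Hence the Wronskian $W_k:=y_k\bar y_{k-1}-y_{k-1}\bar y_k$ satisfies
\[
W_1=0,\qquad W_{k+1}-W_k=-e_{k-1}y_k\bar y_k+o(1/n),\qquad W_n=y_n\bar y_{n-1}.
\]
The sequence $z_k:=(y_k-\bar y_k)\bar y_k$ vanishes at $k=n$, and its increments are $O(n\eta)$ by \eqref{eq:euler}. Summation by parts gives
\[
\sum_{k=1}^{n}e_{k-1}z_k=-\sum_{k=0}^{n-1}\hat s_k(z_{k+1}-z_k)=O(n\eta^2)=o(1).
\]
Thus $y_n\bar y_{n-1}=-U_n+o(1)$. As $\bar y_{n-1}=-Y'(1)+O(1/n)$, we obtain
\[
y_n=O(\log n),\qquad y_n/v_n=\lambda U_n+o(1).
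\]

\smallskip\noindent\textbf{Step 3. The sum in \eqref{eq:phase}.}
The function $Y$ has simple zeros at $0$ and $1$ and no other zero, so $|\bar y_k|\asymp m_k$. Summing \eqref{eq:euler} from the nearer endpoint gives $y_k=\bar y_k+O(\eta m_k+\log n)$. Hence $\mu_n\asymp K$, so \eqref{eq:C} holds. Moreover, for $K\le k\le n-K$,
\[
\frac{v_k^3}{y_k}=\frac{Y'(t_k)^3}{nY(t_k)}+O\Big(\frac\eta{m_k}+\frac{\log n}{m_k^2}\Big).
\]
These errors add up to $o(1)$. The integrand defining $\Gamma$ extends continuously to $[0,1]$. The sums of $1/k$ and of $1/(n-k)$ over $K\le k<n-K$ are both $\log(n/K)+o(1)$. Therefore
\[
\lambda\sum_{k=K}^{n-K-1}\frac{v_k^3}{y_k}=\Gamma+(\lambda-1)\log\frac nK+o(1).
\]
Since $\eta\log n\to0$, the phase \eqref{eq:phase} differs by $o(1)$ from the one in the statement. We conclude by Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
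We have $\eps_{k,n}^2=\pi^2/n^2+2\pi^2\tau_k/n^3$. We apply Corollary \ref{c:SL} with $V=\pi^2$, $Y(t)=\sin(\pi t)/\pi$ and $e_k=2\pi^2\tau_k/n^3$. Here $\lambda=1$, and $\Gamma=0$ because the integrand is odd under $t\mapsto1-t$. This gives the first assertion.

Suppose that $\sum|\sigma_k|^2=o(n^2)$. Then $\sum|\sigma_k|=o(n^{3/2})$ by the Cauchy--Schwarz inequality, and $\frac1n\sum|\tau_k-\sigma_k|=o(1)$. So the first assertion applies, and its phase is \eqref{eq:ABphase} up to $o(1)$.

If $\sigma_k=(-1)^k\sqrt n$, then $\tau_k=\sigma_k+1/2$ has partial sums $O(n)$, so the first assertion applies again. By summation by parts, the expression \eqref{eq:ABphase} is $O(n^{-1/2})$. The true phase tends to $\frac12\int_0^1G=\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:random}]
Here $\tau_k=n^\gamma\xi_k+\frac12n^{2\gamma-1}\xi_k^2$. By the law of the iterated logarithm and the strong law of large numbers, almost surely
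\[
\max_{k\le n}\Big|\sum_{j<k}\tau_j\Big|=O\big(n^{\gamma+1/2}\sqrt{\log\log n}+n^{2\gamma}\big).
\]
So Corollary \ref{c:sharp} applies almost surely for $\gamma\le1/2$. If $\gamma<1/2$, this bound is $o(n)$, and summation by parts gives $u_n\to0$. If $\gamma=1/2$, then
\[
u_n=\frac1{\sqrt n}\sum_{k=0}^{n-1}\xi_k\,G(t_{k+1})+\frac1{2n}\sum_{k=0}^{n-1}\xi_k^2\,G(t_{k+1}).
\]
The second term tends almost surely to $\varsigma^2/2$, by the strong law and summation by parts. By Lindeberg's theorem, the first term converges in law to a centered Gaussian variable of variance $\varsigma^2\int_0^1G^2=3\varsigma^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mult}]
Here $c_k=0$, $d_k=1$ and $\rho_k=e^{i\pi\theta_k}$. The recurrence \eqref{eq:rec} gives
\[
v_k=e^{i\pi t_k}\exp\Big(\frac{i\pi}{n^2}\sum_{j<k}\sigma_j\Big),\qquad y_kv_k=\sum_{j<k}v_j^2 .
\]
Hence $v_k=e^{i\pi t_k}+O(1/n)$ and $y_k=\frac n\pi\sin(\pi t_k)+O(1)$. So \eqref{eq:C} holds and $\lambda_n=1+O(1/n)$. Since $\sum_{k<n}e^{2\pi it_k}=0$,
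\[
\frac{y_n}{v_n}=\frac{2\pi i}{n^2}\sum_{j=0}^{n-1}\sigma_j\sum_{j<k<n}e^{2\pi it_k}+O\Big(\frac1n\Big)=\frac1n\sum_{j=0}^{n-1}\sigma_j\big(1-e^{2\pi it_j}\big)+O\Big(\frac1n\Big).
\]
Finally,
\[
\sum_{k=K}^{n-K-1}\frac{v_k^3}{y_k}=\frac\pi n\sum_{k=K}^{n-K}\frac{e^{3\pi it_k}}{\sin(\pi t_k)}+o(1)=i\pi+o(1).
\]
Indeed, the real part of $e^{3\pi it}/\sin(\pi t)$ is odd under $t\mapsto1-t$, and its imaginary part is $1+2\cos(2\pi t)$. We conclude by Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:high}]
The family $g_k=f+c_n$ is admissible. As in the proof of Theorem \ref{th:class}(1), every subsequence has a further subsequence along which $(x_k)_{K\le k\le n-K}$ satisfies the hypotheses of Proposition \ref{p:cross}, with $\zeta=\phi^\iota(\lim x_0)$. By the proof of Lemma \ref{l:ends}(3), the first $N$ iterates of the point $\psi^o(\zeta'-N)\in P^o$ stay in $\Db_r$ and end at $\lim x_n$. As $f$ is injective on $\Db_r$, this determines $P^o$ and $\zeta'$. So no extraction is needed. We set $u:=\zeta'-\zeta$.

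Let $\Delta_k:=x_{k+1}-x_k=O(\omega_k^{p+1})$. For $K\le k<n-K$, Taylor's formula gives
\[
\Delta_{k+1}=f(x_{k+1})-f(x_k)=f'(x_k)\,\Delta_k\big(1+O(\omega_k^{2p})\big).
\]
Moreover, $\Delta_k=(1+o(1))x_k^{p+1}$ for $k=K$ and for $k=n-K$. By Lemma \ref{l:time}, it follows that $D_k=(1+o(1))\Delta_k$ uniformly for $K\le k\le n-K$. Hence $\lambda_n\to1$ and $D_{k+1}=(1+o(1))\Delta_k$. The numbers $e_k=c_n\sigma_k/n$ satisfy $\sum|e_k|=O(\delta^{p+1})$, so $\sum|e_k/D_{k+1}|$ is bounded. The assertion now follows from Proposition \ref{p:cross}.
\end{proof}

\end{document}
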